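\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newenvironment{proofof}[1]{\medbreak\noindent{\em Proof of #1. }}{\hfill\qed\medbreak}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{Hadamard Products, Lorentzian Polynomials, and Hardness of Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of approximating the inner product $\sum_S p_Sq_S$ of two multiaffine Lorentzian polynomials of degree $n$. This is the normalizing constant of the Hadamard product of two strongly log-concave distributions. An FPRAS was recently found for the case where $p$ and $q$ generate the bases of two matroids. We show that it does not extend to Lorentzian polynomials: approximation within $e^{cn}$ is NP-hard, even when both polynomials are products of factors of constant size.

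The same construction determines which powers of a Lorentzian polynomial are tractable. The sum $\sum_S p_S^\beta$ is known to have an FPRAS for $\beta\le1$. We prove that it is hard for every $\beta>1$, both in the sense of NP-hardness and unconditionally in the query model. For $\beta=1+\delta\le2$ and $O(n)$ variables, the best approximation ratio is $\exp(\delta^2n)$, up to constants and a factor $\log^2(2/\delta)$ in the exponent.
\end{abstract}

\section{Introduction}
We consider the problem of counting with respect to two log-concave weight functions at once. The input consists of two homogeneous multiaffine polynomials with nonnegative coefficients,
$$p(x)=\sum_{S\in\binom{[m]}{n}}p_S\,x^S,\qquad q(x)=\sum_{S\in\binom{[m]}{n}}q_S\,x^S,$$
and the goal is to approximate their inner product
$$\ip{p}{q}=\sum_S p_Sq_S,$$
or to sample $S$ with probability proportional to $p_Sq_S$. Special cases include the permanent of a nonnegative matrix and the number of common bases of two matroids. In both cases $p$ and $q$ are \emph{Lorentzian} \cite{BH20}, or equivalently strongly log-concave \cite{Gur09}.

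For one polynomial, this property is enough. Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV19} gave a sampler and a fully polynomial randomized approximation scheme (FPRAS) for $\sum_Sp_S$ for every Lorentzian $p$. For two polynomials, a line of work based on Gurvits's capacity gave simply exponential approximations for real stable polynomials \cite{Gur09,AO17,SV17,GL21} and for matroids \cite{AOV18}. Recently, OpenAI \cite{Ope26} and Chen and Liu \cite{CL26} gave an FPRAS for the common bases of two arbitrary matroids. Chen and Liu also treat subset convolutions of log-concave measures, and Hadamard products under a curvature condition. To our knowledge, it was open whether log-concavity of $p$ and $q$ is by itself enough to approximate $\ip{p}{q}$.

A related problem asks for the power sum
$$Z_\beta(p)=\sum_S p_S^{\beta},$$
the partition function of $p$ at inverse temperature $\beta>0$. Raising the coefficients to a power $\beta\le1$ preserves the Lorentzian property \cite{ALOV19,BH20}, so $Z_\beta$ has an FPRAS in this range. The closest hardness result that we know is due to Ohsaka \cite{Ohs22}, who proved exponential inapproximability for determinantal point processes when $\beta\ge10^{10^{13}}$.

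\subsection{Our Contributions}
We answer the question about inner products in the negative. A polynomial is \emph{$b$-local} if it is given as a product of polynomials in disjoint sets of at most $b$ variables. For constant $b$, counting and sampling for a single $b$-local polynomial are trivial.

\begin{theorem}\label{thm:inner}
There are constants $c>0$ and $b$ such that it is NP-hard to approximate $\ip{p}{q}$ within a factor $e^{cn}$ for $b$-local multiaffine Lorentzian polynomials $p,q$ of degree $n$. This holds even if $q$ is obtained from $p$ by permuting the variables. Unless $\mathrm{NP}=\mathrm{RP}$, no polynomial time algorithm samples from the distribution proportional to $p_Sq_S$ within total variation distance $1/2$.
\end{theorem}

Next, we show that the known range $\beta\le1$ for power sums cannot be enlarged. Here $p$ is given by a circuit that computes $p_S$ from $S$, together with one set in its support.

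\begin{theorem}\label{thm:power}
There is a constant $c>0$ such that for every fixed $\delta>0$ it is NP-hard to approximate $Z_{1+\delta}(p)$ within a factor $\exp(c\min\{\delta,\delta^2\}\,n)$ for multiaffine Lorentzian $p$ of degree $n$. For $\delta\le1$ this holds with $m\le3n/2$ variables. Unless $\mathrm{NP}=\mathrm{RP}$, no polynomial time algorithm samples from the distribution proportional to $p_S^{1+\delta}$ within total variation distance $1/2$.
\end{theorem}

For $\delta\le1$, the sum $Z_{1+\delta}(p)$ is the inner product of $p$ with the Lorentzian polynomial $\sum_Sp_S^\delta x^S$. Thus inner products remain hard when the second polynomial is an arbitrarily small power of the first.

When the coefficients are given by an oracle, no complexity assumption is needed. The hard instances even have full support.

\begin{theorem}\label{thm:query}
Fix $\delta\in(0,1]$ and let $m$ be large and even. Suppose that a randomized algorithm approximates $Z_{1+\delta}(p)$ within $\exp(\delta^2m/200)$, with probability at least $2/3$, for every multiaffine Lorentzian $p$ in $m$ variables. Then it queries $\exp(\Omega(\delta^3m))$ coefficients in the worst case. Taking $\delta=1$ gives the same lower bound for inner products.
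\end{theorem}

Finally, the quadratic dependence on $\delta$ is correct up to logarithms.

\begin{theorem}\label{thm:alg}
For every fixed $\delta\in(0,1]$ there is a randomized polynomial time algorithm that, with high probability, approximates $Z_{1+\delta}(p)$ within a factor
$$\exp\Bigl(4\delta^2n\log^2\frac{em}{\delta n}\Bigr)$$
for every multiaffine Lorentzian $p$ of degree $n$ in $m$ variables.
\end{theorem}

The lower bounds rest on one observation. Split the variables into blocks and call the elements outside $S$ \emph{holes}. The Lorentzian condition allows a weight $h!$ for a block with $h$ holes (Lemma~\ref{lem:blocks}). In a large block, this weight almost exactly cancels the entropy of placing the holes. Any higher power of it therefore makes the holes cluster, and we are left with an entropy minimization problem over a polymatroid. Problems of this kind are known to be hard; see the work on minimum entropy set cover \cite{HK05,CFJ08} and minimum entropy couplings \cite{KSS15}. We give a direct reduction in the same spirit. Theorem~\ref{thm:query} adds the standard device of hiding a random bipartition, as in \cite{FMV11}. Theorem~\ref{thm:alg} combines the log-Sobolev inequality of \cite{CGM21} with the continuity of entropy in transportation distance (compare \cite{PW16}).

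We do not prove a matching upper bound for Theorem~\ref{thm:inner}. In particular, we leave open whether the simply exponential capacity bounds of \cite{AO17,GL21} extend to two arbitrary Lorentzian polynomials.

\section{Preliminaries}
All logarithms are natural, and $x^S=\prod_{i\in S}x_i$. An estimate $\hat Z$ approximates $Z$ within a factor $R$ if $Z/R\le\hat Z\le RZ$. We write $H(\mu)$ for Shannon entropy and $D(\nu\|\mu)$ for relative entropy.

\subsection{Lorentzian Polynomials}
A finite set $J\subseteq\Z^A$ is \emph{M-convex} if for all $g,h\in J$ and every $a$ with $g_a>h_a$ there is an $a'$ with $g_{a'}<h_{a'}$ such that $g-e_a+e_{a'}$ and $h+e_a-e_{a'}$ both lie in $J$.

\begin{fact}[\cite{Mur03}]\label{fact:M}
The integer points of a box with a prescribed coordinate sum form an M-convex set. Translations, negation and Minkowski sums preserve M-convexity.
\end{fact}

A homogeneous polynomial of degree $n$ with nonnegative coefficients is \emph{Lorentzian} if its support is M-convex and the Hessian of each partial derivative of order $n-2$ has at most one positive eigenvalue.

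\begin{theorem}[\cite{BH20}]\label{thm:BH}
The following hold.
\begin{enumerate}
\item If $J\subseteq\Z_{\ge0}^A$ is M-convex, then $\sum_{\gamma\in J}\prod_az_a^{\gamma_a}/\gamma_a!$ is Lorentzian.
\item If $(c_j)$ is nonnegative and log-concave with no internal zeros, then $\sum_jc_j\frac{z_1^jz_2^{n-j}}{j!(n-j)!}$ is Lorentzian.
\item Products of Lorentzian polynomials are Lorentzian.
\item Let $f$ be Lorentzian, with degree at most $N_a$ in $z_a$. Replace each power $z_a^j$ by $\binom{N_a}{j}^{-1}$ times the $j$-th elementary symmetric polynomial in $N_a$ new variables. The resulting polynomial, the \emph{polarization} of $f$, is Lorentzian.
\end{enumerate}
\end{theorem}

Let $p$ be multiaffine and Lorentzian of degree $n$, and put $\mu(S)=p_S/Z_1(p)$. The \emph{down-up walk} $Q$ deletes a uniformly random element of $S$, and then picks a superset $T$ of size $n$ of the remaining set with probability proportional to $p_T$. It is reversible with respect to $\mu$.

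\begin{theorem}[\cite{ALOV19}]\label{thm:ALOV}
Given access to the coefficients of $p$ and a set in its support, one can sample from $\mu$ within total variation distance $\epsilon$, and approximate $Z_1(p)$ within $1+\epsilon$ with high probability. The running time is polynomial in $m$, $1/\epsilon$ and the bit length of the coefficients.
\end{theorem}

\begin{theorem}[\cite{CGM21}]\label{thm:CGM}
For every positive function $f$ on the support of $\mu$,
$$\Ent_\mu(f)\le\frac n2\sum_{S,T}\mu(S)Q(S,T)\bigl(f(S)-f(T)\bigr)\bigl(\log f(S)-\log f(T)\bigr),$$
where $\Ent_\mu(f)=\E_\mu[f\log f]-\E_\mu[f]\log\E_\mu[f]$.
\end{theorem}

\subsection{Three-Dimensional Matching}
An instance consists of a set $U$ of size $3r$ and a family $\T$ of three-element subsets of $U$, called triples. We use the following gap theorem of Petrank.

\begin{theorem}[\cite{Pet94}]\label{thm:gap}
There are constants $\eta>0$ and $B$ for which the following is NP-hard. Given an instance in which every element lies in at most $B$ triples, distinguish between
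\begin{itemize}
\item[] \textsc{yes}: there are $r$ pairwise disjoint triples;
\item[] \textsc{no}: every family of pairwise disjoint triples has size at most $(1-\eta)r$.
\end{itemize}
\end{theorem}

An instance with an element that lies in no triple can be rejected at once. So we assume that there is no such element, which gives $r\le|\T|\le Br$.

\section{Hardness of Power Sums and Inner Products}
In this section we prove Theorems~\ref{thm:inner} and~\ref{thm:power}. We first describe the polynomials and the combinatorial gap common to both reductions.

\subsection{Block Polynomials}
Partition $[m]$ into blocks $V_a$, $a\in A$, of sizes $N_a$. The \emph{hole vector} $h(S)$ of a set $S$ has coordinates $h_a(S)=|V_a\setminus S|$. Let $c$ be a nonnegative function on the integer vectors $h$ with $0\le h_a\le N_a$ and $\sum_ah_a=m-n$. Define
$$P_c(x)=\sum_{S\in\binom{[m]}n}c(h(S))\prod_{a\in A}h_a(S)!\;x^S .$$
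We write $P_J$ when $c$ is the indicator function of a set $J$.

\begin{lemma}\label{lem:blocks}
The polynomial $P_c$ is Lorentzian in each of the following cases.
\begin{enumerate}
\item The function $c$ is the indicator of a nonempty M-convex set.
\item There are two blocks, both of size at least $k=m-n$, and the sequence $c(j,k-j)$, $0\le j\le k$, is positive and log-concave.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider
$$f(z)=\sum_hc(h)\prod_a\frac{z_a^{N_a-h_a}}{(N_a-h_a)!}.$$
It is Lorentzian by Fact~\ref{fact:M} and part 1 of Theorem~\ref{thm:BH} in the first case, and by part 2 in the second. Polarize $z_a$ into the variables of $V_a$. A set $S$ with hole vector $h$ receives the coefficient
$$c(h)\prod_a\frac{1}{(N_a-h_a)!\binom{N_a}{h_a}}=c(h)\prod_a\frac{h_a!}{N_a!}.$$
So $P_c$ is a positive multiple of the polarization of $f$, and part 4 applies.
\end{proof}

In $Z_{1+\delta}(P_J)$, a block of size $N$ with $h$ holes contributes the total weight
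$$w_{N,\delta}(h)=\binom Nh\,(h!)^{1+\delta}.$$
The next lemma shows that this weight favors the extreme values of $h$. Its proof is in the appendix.

\begin{lemma}\label{lem:convex}
Let $\delta>0$ and let $L,N$ be positive integers with $N\ge(1+2/\delta)L$. For every integer $0\le h\le L$,
$$w_{N,\delta}(h)\le w_{N,\delta}(L)^{h/L}\exp\Bigl(-\frac{\delta\,h(L-h)}{4L}\Bigr).$$
\end{lemma}

Fix an instance $(U,\T)$ and a positive integer $K$, and put $L=3K$. A vector $g\in\Z^{\T}$ is a \emph{load vector} if there are nonnegative integers $y_{t,u}$, for $t\in\T$ and $u\in t$, such that
\begin{equation}\label{eq:load}
\sum_{t\ni u}y_{t,u}=K\quad(u\in U),\qquad g_t=\sum_{u\in t}y_{t,u}\quad(t\in\T).
\end{equation}
Every load vector satisfies $0\le g_t\le L$ and $\sum_tg_t=Lr$. We call $g$ \emph{good} if more than $(1-\eta)r$ triples have $g_t>5L/6$, and \emph{bad} otherwise.

\begin{lemma}\label{lem:sound}
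For a load vector $g$, the triples with $g_t>5L/6$ are pairwise disjoint. In particular, all load vectors of a \textsc{no} instance are bad. Every bad load vector satisfies
$$\sum_tg_t(L-g_t)\ge\frac{\eta L^2r}{6}.$$
\end{lemma}
\begin{proof}
Each $y_{t,u}$ is at most $K$. So if $g_t>5L/6$, then $y_{t,u}>5K/2-2K=K/2$ for every $u\in t$. By \eqref{eq:load}, two such triples cannot share an element.

If $g$ is bad, these triples carry a total load of at most $(1-\eta)Lr$. The remaining triples carry at least $\eta Lr$, and each of them has $L-g_t\ge L/6$.
\end{proof}

\subsection{Power Sums}
\begin{proofof}{Theorem~\ref{thm:power}}
Choose the constant $K$ so large that $L=3K$ satisfies $B\log(L+1)\le\delta\eta L/48$. Put $N=\lceil(1+2/\delta)L\rceil$ and $w=w_{N,\delta}$. Create one block of $N$ variables for each triple, so that $m=N|\T|$. Let $J$ be the set of load vectors, and let $p=P_J$. Its degree is $n=m-Lr$. If $\delta\le1$, then $N\ge3L$ and hence $m\le3n/2$.

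The set $J$ is the Minkowski sum, over $u\in U$, of the sets of nonnegative integer vectors with sum $K$ supported on the triples containing $u$. So $J$ is M-convex, and $p$ is Lorentzian by Lemma~\ref{lem:blocks}. Membership in $J$ is a flow problem, so $p_S$ can be computed in polynomial time. To find a set in the support, let each element send all $K$ of its units to one of its triples.

Grouping the sets by their hole vectors gives
$$Z_{1+\delta}(p)=\sum_{g\in J}\prod_{t\in\T}w(g_t).$$
Put $W=w(L)^r$. In a \textsc{yes} instance, $L$ times the indicator vector of a perfect matching lies in $J$. Since $w(0)=1$, this gives $Z_{1+\delta}(p)\ge W$.

In any instance, Lemmas~\ref{lem:convex} and~\ref{lem:sound} and the identity $\sum_tg_t=Lr$ show that each bad vector contributes at most $W\exp(-\delta\eta Lr/24)$. There are at most $(L+1)^{Br}$ load vectors. By the choice of $K$, the bad ones contribute in total at most
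$$W\exp\Bigl(-\frac{\delta\eta Lr}{48}\Bigr)\le W\exp\Bigl(-\frac{\eta\min\{\delta,\delta^2\}\,m}{192B}\Bigr).$$
For the last step we used $m\le NBr$ and $N\le4L/\min\{\delta,1\}$.

In a \textsc{no} instance this bounds $Z_{1+\delta}(p)$ itself. An approximation within $\exp(c\min\{\delta,\delta^2\}n)$, with $c=\eta/(400B)$, therefore separates the two cases. The comparison with $W$ only requires the constant $w(L)$ to a fixed precision.

For sampling, note that in a \textsc{yes} instance the sets with bad hole vectors have probability $e^{-\Omega(m)}$. So, for large $m$, a sampler with error at most $1/2$ returns a set with a good hole vector with probability at least $1/3$. Such a set exhibits more than $(1-\eta)r$ disjoint triples, which is impossible in a \textsc{no} instance. This would place the problem of Theorem~\ref{thm:gap} in RP.
\end{proofof}

\subsection{Inner Products}
The polynomial above need not split into small factors. With two polynomials, we can instead record the numbers $y_{t,u}$ as hole counts and check \eqref{eq:load} locally. We use two copies of the instance, so that every factor is homogeneous.

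\begin{proofof}{Theorem~\ref{thm:inner}}
Choose $K$ so large that $L=3K$ satisfies $7B\log(L+1)\le\eta L/48$. We use two kinds of blocks, each with a limit on its number of holes.
\begin{itemize}
\item For each triple $t$ there is a \emph{long} block $t$, with $3L$ variables and limit $L$.
\item For each triple $t$, each $u\in t$ and each $s\in\{1,2\}$ there is a \emph{short} block $(t,u,s)$, with $3K$ variables and limit $K$.
\end{itemize}
There are $7|\T|$ blocks and $m=9L|\T|$ variables.

For a collection $A$ of blocks and an integer $d$, let $F[A,d]$ be the polynomial $P_J$ in the variables of these blocks, where $J$ consists of the hole vectors that respect the limits and have sum $d$. Define
$$F_{t,s}=F\bigl[\{t\}\cup\{(t,u,s):u\in t\},\,L\bigr],\qquad G_{u,s}=F\bigl[\{(t,u,s):t\ni u\},\,K\bigr].$$
These polynomials are nonzero, and they are Lorentzian by Fact~\ref{fact:M} and Lemma~\ref{lem:blocks}. Put
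$$p=\prod_{t\in\T}F_{t,1}\prod_{u\in U}G_{u,2},\qquad q=\prod_{t\in\T}F_{t,2}\prod_{u\in U}G_{u,1}.$$
Each block occurs in exactly one factor of $p$ and in exactly one factor of $q$. So $p$ and $q$ are multiaffine Lorentzian polynomials of degree $n=m-L(|\T|+r)$. They are $b$-local with $b=\max\{18K,3KB\}$, and exchanging the labels $s=1$ and $s=2$ turns $p$ into $q$.

Call a hole vector $h$ \emph{feasible} if it respects the limits and
\begin{equation}\label{eq:feasible}
h_t+\sum_{u\in t}h_{(t,u,s)}=L,\qquad\sum_{t\ni u}h_{(t,u,s)}=K
\end{equation}
hold for all triples in the first equation, all elements in the second, and both values of $s$. Feasible vectors exist: use the same solution $y$ of \eqref{eq:load} for both values of $s$. We have $p_Sq_S=\prod_a(h_a(S)!)^2$ if $h(S)$ is feasible, and $p_Sq_S=0$ otherwise. Therefore,
$$\ip pq=\sum_{h\text{ feasible}}\ \prod_{a\text{ long}}w_{3L,1}(h_a)\prod_{a\text{ short}}w_{3K,1}(h_a).$$

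By \eqref{eq:feasible}, the short blocks contain $6Kr$ holes in total, and the long blocks contain $L(|\T|-r)$. Put
$$W=w_{3L,1}(L)^{|\T|-r}\,w_{3K,1}(K)^{6r}.$$
Lemma~\ref{lem:convex}, with $\delta=1$, applies to both kinds of blocks. It shows that a feasible vector $h$ contributes at most
$$W\exp\Bigl(-\frac1{4L}\sum_{t\in\T}h_t(L-h_t)\Bigr).$$
Now $g_t=L-h_t$ is a load vector, witnessed by $y_{t,u}=h_{(t,u,1)}$, and $h_t(L-h_t)=g_t(L-g_t)$. By Lemma~\ref{lem:sound}, the feasible vectors for which $g$ is bad contribute in total at most
$$(L+1)^{7Br}\,W\exp\Bigl(-\frac{\eta Lr}{24}\Bigr)\le W\exp\Bigl(-\frac{\eta Lr}{48}\Bigr)\le W\exp\Bigl(-\frac{\eta m}{432B}\Bigr).$$
In a \textsc{no} instance, this is an upper bound on $\ip pq$.

In a \textsc{yes} instance, take a perfect matching $M$. Put $K$ holes in every short block $(t,u,s)$ with $t\in M$, put $L$ holes in every long block $t\notin M$, and put no holes elsewhere. This vector is feasible and contributes exactly $W$. Hence an approximation within $e^{cn}$, with $c=\eta/(1000B)$, separates the two cases. The claim about sampling follows as in the previous proof, by reading disjoint triples off $g$.
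\end{proofof}

\section{A Query Lower Bound}
We use two blocks and hide the partition. The weights are modified so that they are constant on typical sets.

\begin{proofof}{Theorem~\ref{thm:query}}
Let
$$k=\lfloor\delta m/20\rfloor,\qquad n=m-k,\qquad a=\lceil(1/2-\delta/40)k\rceil,\qquad\theta=1/2-a/k.$$
For large $m$ we have $\delta/41\le\theta\le\delta/40$. Put $\lambda=a/(k-a+1)$, and define
$$c_j=\binom kj\quad(a\le j\le k-a),\qquad c_j=c_{k-j}=\binom ka\lambda^{a-j}\quad(0\le j<a).$$
Since $c_{a-1}=\binom k{a-1}$, the sequence agrees with the binomial coefficients on $[a-1,k-a+1]$. It is geometric on $[0,a]$ and on $[k-a,k]$. Hence it is log-concave. Let $v_j=c_j/\binom kj$, so that $v_j=1$ for $a\le j\le k-a$.

For a set $V\subseteq[m]$ of size $m/2$, define $p^V$ by $p^V_S=v_{|V\setminus S|}$. By the second case of Lemma~\ref{lem:blocks}, with blocks $V$ and $[m]\setminus V$, the polynomial $k!\,p^V$ is Lorentzian. The polynomial $p^0$ whose coefficients all equal $1$ is Lorentzian too.

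We first show that the two power sums are far apart. We have
$$\binom ka\ge\frac{\exp\bigl(k(\log2-4\theta^2)\bigr)}{k+1},\qquad\lambda^a=\Bigl(1+\frac{2\theta k+1}{a}\Bigr)^{-a}\ge e^{-2\theta k-1}.$$
Therefore $\log v_0\ge k(\log2-4\theta)-\log(e(k+1))$. The fraction of sets $S$ with no hole in $V$ is
$$\binom{m/2}{k}\Big/\binom mk\ge2^{-k}(1-2k/m)^k\ge2^{-k}e^{-4k^2/m}.$$
Keeping only these sets, and using $1+\delta\le2$, we obtain
$$\log\frac{Z_{1+\delta}(p^V)}{Z_{1+\delta}(p^0)}\ge k\Bigl(\delta\log2-8\theta-\frac{4k}m\Bigr)-2\log(e(k+1))\ge\frac{\delta k}4>\frac{\delta^2m}{100}$$
for large $m$. So no output is a valid approximation for both $p^0$ and $p^V$.

Now choose $V$ uniformly at random. For a fixed $S$, Hoeffding's inequality for sampling without replacement \cite{Hoe63} shows that $p_S^V\ne1$ with probability at most $2e^{-2\theta^2k}$. Suppose that the algorithm makes at most $R$ queries. Fix its random bits and consider the queries that it makes on $p^0$. With probability at least $1-2Re^{-2\theta^2k}$ over $V$, all of them have the same answers on $p^V$, and then the output is the same. The algorithm succeeds on each input with probability at least $2/3$, so $2Re^{-2\theta^2k}\ge1/3$. Thus $R=\exp(\Omega(\delta^3m))$.
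\end{proofof}

\section{An Approximation Algorithm for Power Sums}
In this section we prove Theorem~\ref{thm:alg}. Let $p$ be multiaffine and Lorentzian, let $\mu(S)=p_S/Z_1(p)$, and put
$$\Lambda=\log\frac{em}{\delta n}\ge1.$$
The algorithm replaces $\log Z_{1+\delta}$ by its tangent line at $\delta=0$. The following proposition bounds the error.

\begin{proposition}\label{prop:tangent}
For $\delta\in(0,1]$,
$$0\le\log Z_{1+\delta}(p)-\log Z_1(p)-\delta\,\E_\mu[\log p_S]\le3\delta^2n\Lambda^2 .$$
\end{proposition}

The proof has two steps. We first derive a transportation inequality by the standard Herbst and Bobkov--G\"otze arguments \cite{BG99}. We then use it to compare entropies.

\begin{lemma}\label{lem:transport}
For every distribution $\nu$ on the support of $\mu$, there is a coupling of $S\sim\nu$ and $T\sim\mu$ with
$$\E|S\setminus T|\le\sqrt{2nD(\nu\|\mu)}.$$
\end{lemma}
\begin{proof}
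Let $F$ be $1$-Lipschitz for the metric $|S\setminus T|$, and let $\tau>0$. One step of the down-up walk changes $F$ by at most $1$. Apply Theorem~\ref{thm:CGM} to $e^{\tau F}$. Using reversibility and the inequality $(e^x-e^y)(x-y)\le(x-y)^2(e^x+e^y)/2$, we get
$$\Ent_\mu(e^{\tau F})\le\frac{n\tau^2}2\,\E_\mu[e^{\tau F}].$$
This says that the derivative of $\tau^{-1}\log\E_\mu[e^{\tau F}]$ is at most $n/2$. Integrating from $0$ gives $\log\E_\mu[e^{\tau F}]\le\tau\E_\mu[F]+n\tau^2/2$. By the variational formula for relative entropy,
$$\tau\bigl(\E_\nu[F]-\E_\mu[F]\bigr)\le D(\nu\|\mu)+\frac{n\tau^2}2.$$
Optimizing over $\tau$ gives $\E_\nu[F]-\E_\mu[F]\le\sqrt{2nD(\nu\|\mu)}$. The lemma follows from Kantorovich duality.
\end{proof}

\begin{proofof}{Proposition~\ref{prop:tangent}}
The quantity in the statement is unchanged when $p$ is multiplied by a positive constant. So it equals $\log\sum_S\mu(S)^{1+\delta}+\delta H(\mu)$. By the Gibbs variational principle, this is
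\begin{equation}\label{eq:var}
\max_\nu\ \Bigl\{\delta\bigl(H(\mu)-H(\nu)\bigr)-(1+\delta)D(\nu\|\mu)\Bigr\},
\end{equation}
where $\nu$ ranges over distributions on the support of $\mu$. The choice $\nu=\mu$ gives the lower bound.

For the upper bound, fix $\nu\ne\mu$ and take the coupling of Lemma~\ref{lem:transport}. Let $d=\E|S\setminus T|>0$, and let $\pi_i$ be the probability that $i$ lies in the symmetric difference $S\triangle T$. Then $\sum_i\pi_i=2d$. The set $T$ is determined by $S$ and $S\triangle T$, and a bit with mean $\pi$ has entropy at most $\pi\log(e/\pi)$. By subadditivity and concavity,
$$H(\mu)-H(\nu)\le H(S\triangle T)\le\sum_{i=1}^m\pi_i\log\frac e{\pi_i}\le2d\log\frac{em}{2d}.$$
Also $D(\nu\|\mu)\ge d^2/(2n)$. Writing $d=\delta nu$, the expression in \eqref{eq:var} is at most
$$\delta^2n\Bigl(2u\Lambda-\frac{u^2}2+2u\log\frac1{2u}\Bigr)\le\delta^2n\Bigl(2\Lambda^2+\frac1e\Bigr)\le3\delta^2n\Lambda^2,$$
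as claimed.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:alg}}
By Theorem~\ref{thm:ALOV}, we can estimate $\log Z_1(p)$ within an additive error $\delta^2n/2$. On the support of $\mu$, the value $|\log p_S|$ is bounded by the bit length of the coefficients. So the average of polynomially many approximate samples estimates $\E_\mu[\log p_S]$ within $\delta n/2$, with high probability.

Output the exponential of the resulting estimate of $\log Z_1(p)+\delta\,\E_\mu[\log p_S]$. By Proposition~\ref{prop:tangent}, its logarithm differs from $\log Z_{1+\delta}(p)$ by at most $3\delta^2n\Lambda^2+\delta^2n\le4\delta^2n\Lambda^2$.
\end{proofof}

\appendix
\section{An Auxiliary Estimate}
\begin{proofof}{Lemma~\ref{lem:convex}}
Write $w=w_{N,\delta}$. We have $w(0)=1$ and $w(h+1)/w(h)=(N-h)(h+1)^\delta$. For $1\le h\le L-1$, the second difference of $\log w$ at $h$ is therefore
$$\delta\log\frac{h+1}{h}-\log\frac{N-h+1}{N-h}\ \ge\ \frac\delta{h+1}-\frac1{N-h}\ \ge\ \frac\delta L-\frac\delta{2L}\ =\ \frac\delta{2L},$$
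where we used $N-h\ge2L/\delta$. The function $\delta h(L-h)/(4L)$ has second difference $-\delta/(2L)$. Hence
$$h\longmapsto\log w(h)+\frac{\delta\,h(L-h)}{4L}$$
is convex on $\{0,\dots,L\}$. Its values at the endpoints are $0$ and $\log w(L)$, so it is at most $(h/L)\log w(L)$.
\end{proofof}

\end{document}
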